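\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[Growth of algebraically generated groups]{Linear growth of algebraically generated groups and their Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\An}{\mathbb A^n}
\newcommand{\OOO}{\mathcal O}
\newcommand{\V}{\mathfrak V}
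\newcommand{\pp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\VF}{Vec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Char}{char}

\begin{document}

\begin{abstract}
Let $X$ be an affine variety and let $G\subseteq\Aut(X)$ be generated by connected algebraic subgroups $G_i$. \name{Kraft} and \name{Zaidenberg} proved in characteristic zero that $G$ is algebraic if the iterated brackets of the Lie algebras $\Lie G_i$ have bounded degree. We show that sublinear growth suffices: if $G$ is not algebraic, then the brackets of length at most $r$ reach degree $cr$, for some $c>0$ and every $r$. This order of growth is optimal.

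We also prove a linear lower bound for the degrees of products of $r$ generators. It holds in every characteristic, for arbitrary irreducible families through the identity, and it extends to the Cremona groups.

For affine $n$-space in characteristic zero we find the best constant. The maximal degree of a product of $r$ generators is constant from $r=n-1$ on, or grows exponentially, or is at least $1+r/(n-1)$ for all $r$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Notation}
We work over an algebraically closed field $\kk$. Its characteristic is zero whenever we speak of Lie algebras, except in Example~\ref{charp.exa}, and is arbitrary otherwise. For the ind-group $\Aut(X)$ and its relation to the Lie algebra $\VF(X)$ of vector fields, see \cite{FK}.

Let $X\subseteq\mathbb A^N$ be an affine variety of dimension $n\ge1$, with coordinate functions $x_1,\dots,x_N$. The degree of $f\in\OOO(X)$ is the least degree of a polynomial representing $f$, with $\deg0:=0$. For $g\in\Aut(X)$ and $\eta\in\VF(X)$ put
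\[
\deg g:=\max_l\deg g^*x_l,\qquad \deg\eta:=\max_l\deg\eta(x_l).
\]
A \emph{family} in $\Aut(X)$ is a morphism $Y\to\Aut(X)$ from an irreducible variety whose image contains the identity. We also write $Y$ for the image. Every connected algebraic subgroup is a family.

\subsection{Growth of the Lie algebra}
Let $G\subseteq\Aut(X)$ be generated by connected algebraic subgroups $G_i$, $i\in I$. Let $L_r$ be the span of the brackets of length at most $r$ in elements of the $\Lie G_i$, and put
\[
L(G):=\bigcup_rL_r,\qquad \ell(r):=\sup\{\deg\eta\mid\eta\in L_r\}.
\]
We allow the value $\infty$. By \cite[Theorem~A]{KZ}, the group $G$ is algebraic exactly when $\dim L(G)<\infty$, that is, when $\ell$ is bounded. That theorem is valid in every affine ind-group. For the groups $\Aut(X)$, where degrees are available, we strengthen it as follows.

\begin{thmA}
Assume $\Char\kk=0$. If $G$ is not algebraic, then there is a $c>0$ such that $\ell(r)\ge cr$ for all $r\ge1$. Hence
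\[
G\text{ is algebraic}\iff\liminf_{r\to\infty}\frac{\ell(r)}r=0.
\]
\end{thmA}

Since $\ell(r)\le r\,\ell(1)$, no better order of growth is possible. For finite $I$, the function $\ell$ is therefore either bounded or of exactly linear order. The proof applies to any finite set of locally finite vector fields, see Theorem~\ref{lie.thm}.

For comparison, if $L(G)$ is infinite dimensional then $\dim L_r\ge r$, and counting dimensions gives only $\ell(r)\ge c\,r^{1/n}$. We know of no better general bound in the literature.

The theorem of \name{Kraft} and \name{Zaidenberg} has recently been developed in other directions. For finite $I$, \name{Belabbas} \cite{Be} shows that $G$ is algebraic if all elements of $L(G)$ are locally finite. \name{Cantat}, \name{Kraft}, \name{Regeta} and \name{van Santen} \cite{CKRS} show that a solvable group generated by a family is algebraic, extending the commutative case in \cite{CRX}. We use none of these theorems.

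\subsection{Growth of the group}
Now let $G\subseteq\Aut(X)$ be generated by arbitrary families $Y_i$, $i\in I$. We call the elements of the $Y_i$ the \emph{generators}, and put
\[
d(r):=\sup\{\deg g\mid g\text{ is a product of $r$ generators}\}.
\]
The group $G$ is algebraic exactly when $d$ is bounded, cf.\ \cite[Proposition~2.2]{CRX}. In positive characteristic the Lie algebra criterion is false (Example~\ref{charp.exa}), but linear growth persists for the group.

\begin{thmB}
In any characteristic, if $G$ is not algebraic, then there is a $c>0$ such that $d(r)\ge cr$ for all $r\ge1$.
\end{thmB}

Here too a dimension count gives only $r^{1/n}$. Such a count was used by \name{Urech} \cite{Ur} for the iterates of one polynomial automorphism; see \cite{CX} for birational maps. Our argument needs the irreducibility of the families and gives no information on the iterates of a single map.

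\subsection{Affine space and the Cremona group}
For $X=\An$ the constants do not depend on the generators.

\begin{thmC}
Let $G\subseteq\Aut(\An)$, $n\ge2$, be generated by families $Y_i$.
\begin{enumerate}
\item If $G$ is algebraic, then every element of $G$ has degree at most $d(n-1)\le d(1)^{n-1}$.
\item If $G$ is not algebraic, then $d(r)\ge1+r/n$ for all $r$.
\item If $G$ is not algebraic and $\Char\kk=0$, then $d$ grows at least exponentially, or $d(r)\ge1+\lceil r/(n-1)\rceil$ for all $r$.
\end{enumerate}
\end{thmC}

The bound in (1) is attained. For each $n\ge3$ there is a group attaining the bound in (3) for all $r$ simultaneously, see Section~\ref{examples.sec}.

\name{Popov} \cite[Problem~3.1]{Po} asked when two one-parameter unipotent subgroups of $\Aut(\An)$ lie in a common algebraic group. If the subgroups are given by their actions, parts (1) and (2) reduce this to one degree computation.

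\begin{cor*}
Let $X=\An$, $n\ge2$, and assume $D:=d(1)^{n-1}<\infty$. Then $G$ is algebraic if and only if $d(nD)\le D$.
\end{cor*}

Linear growth also holds without an invariant affine model. Families in $\Bir(\PP^n)$ are defined as above, with morphisms in the sense of \cite{BF}.

\begin{thmD}
Let $Y$ be a family in $\Bir(\PP^n)$, in any characteristic. Let $d(r)$ be the maximal degree of a product of $r$ elements of $Y\cup Y^{-1}$. Then either $d$ is bounded, or $d(r)\ge cr$ for some $c>0$ and all $r\ge1$.
\end{thmD}

\subsection{Method and open questions}
We push the order of pole along a divisor forward by generic products of generators. As long as the resulting valuation is not invariant, an integer attached to it increases. For Theorem~A this integer is the length of a module of vector fields. For the other theorems it is the order of vanishing of a logarithmic Jacobian.

Several ingredients have known models. Lemma~\ref{lattice.lem} combines the differential of the multiplication map, as used in \cite{KZ}, with chains of lattices like those of \name{G\'erard} and \name{Levelt} \cite{GL}. The descents on dimension in Lemma~\ref{steps.lem} and in the proof of Theorem~C(1) are of the kind used in zero estimates \cite{MW}. Lemma~\ref{jac.lem} is a form of the monotonicity of log discrepancies under retraction, cf.\ \cite{JM}.

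We do not determine the best constant in Theorem~A. On $\An$ a universal constant cannot exceed $1/n$, by Example~\ref{cyclic.exa}.

\begin{que}
If $G\subseteq\Aut(\An)$ is algebraically generated and not algebraic, is $\liminf\ell(r)/r\ge1/n$?
\end{que}

\begin{que}
Can $d(r)$ grow faster than every polynomial but slower than every exponential?
\end{que}

\section{Degree functions}

\subsection{A criterion for algebraicity}
The following fact is standard.

\begin{lem}\label{bounded.lem}
Let $G$ be generated by families $Y_i$. Then $G$ is algebraic if and only if the $x_l$ lie in a finite dimensional subspace $W\subseteq\OOO(X)$ stable under all generators. In this case $G$ is connected.
\end{lem}
\begin{proof}
An algebraic group acts locally finitely on $\OOO(X)$. Conversely, the automorphisms preserving $W$ form a linear algebraic group. A subgroup of it generated by irreducible constructible subsets containing the identity is closed and connected \cite[Proposition~2.2]{Bo}.
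\end{proof}

Families preserve each irreducible component of $X$, and so do vector fields in characteristic zero. Finite dimensionality of a space of functions can be tested on the components, and restriction does not increase degrees. We may therefore assume from now on that $X$ is irreducible. Put $A:=\OOO(X)$ and $F:=\kk(X)$.

\subsection{Divisorial degree functions}\label{div.subsec}
A \emph{degree function} $w$ on a $\kk$-domain is the negative of a real valuation of its fraction field which is trivial on $\kk$. Thus $w(0)=-\infty$, $w(fh)=w(f)+w(h)$ and $w(f+h)\le\max\{w(f),w(h)\}$. An inequality $w\le w'$ always refers to the values on $A$.

The graded ring
\[
\gr_wA:=\bigoplus_c\ \{f\in A\mid w(f)\le c\}\big/\{f\in A\mid w(f)<c\}
\]
is a domain. Algebraically independent homogeneous elements lift to algebraically independent elements of $A$. So its transcendence degree, and hence its Krull dimension, is at most $n$.

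For a derivation $\eta$ put
\[
w(\eta):=\sup_{f\ne0}\bigl(w(\eta f)-w(f)\bigr).
\]
By the quotient rule it does not matter whether $f$ runs over the ring or over its fraction field. Clearly $w([\xi,\eta])\le w(\xi)+w(\eta)$.

We call $w$ \emph{divisorial} if $w=-m\ord_E$, where $m\ge1$ is an integer and $E$ is a prime divisor on a normal projective model of $F$. Equivalently, $w$ is nontrivial and integer valued, with residue field of transcendence degree $n-1$ \cite[Chapter~VI, \S14]{ZS}. In an extension of valued fields, the transcendence degree of the residue extension is at most that of the extension. Hence a nontrivial restriction of a divisorial degree function to a finitely generated subfield is again divisorial.

The normalization of the closure of $X$ in $\PP^N$ has finitely many prime divisors $E$ over the hyperplane at infinity. We call the functions $v=-\ord_E$ the \emph{degree functions at infinity}. A subspace of $A$ on which all of them are bounded above consists of sections of one divisor, so it is finite dimensional.

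\begin{lem}\label{bezout.lem}
For every divisorial $v$ there is a constant $c_0$ such that
\begin{enumerate}
\item $|v(f)|\le c_0\deg f$ for all nonzero $f\in A$;
\item if $\Char\kk=0$, then $v(\eta)\le c_0(1+\deg\eta)$ for all $\eta\in\VF(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On a model carrying the divisor of $v$, choose an effective divisor $B$ which bounds the poles of the $x_l$. Then $\Div f+(\deg f)B$ is effective. With respect to a projective embedding it has degree $\deg f\cdot\deg B$, which bounds each of its coefficients.

(2) We may assume that $x_1,\dots,x_n$ is a transcendence basis, so that $\eta=\sum_{l\le n}\eta(x_l)\partial_l$ with fixed derivations $\partial_l$ of $F$. The valuation ring of $v$ is essentially of finite type, so it is preserved by a nonzero multiple of $\partial_l$. Writing $f$ as a unit times a power of a uniformizer, we get $v(\partial_l)<\infty$. Now apply (1).
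\end{proof}

\section{Growth of Lie algebras}

In this section $\Char\kk=0$, and $\xi_1,\dots,\xi_m$ are locally finite vector fields on $X$. A \emph{bracket of length $j$} is a vector field $[\xi_{i_1},[\xi_{i_2},\dots,\xi_{i_j}]]$. We write $\ell(r)$ for the maximal degree of the brackets of length at most $r$.

\subsection{Formal flows}
Let $R:=\kk[[t_1,\dots,t_s]]$, with $s$ as large as needed. The domain $A\otimes R$ consists of the series $\sum f_\alpha t^\alpha$ whose coefficients span a finite dimensional subspace of $A$. Fix a degree function $w$ on $A$ and a \emph{parameter} $\eps\ge0$, and put
\[
\tilde w\Bigl(\sum f_\alpha t^\alpha\Bigr):=\max_\alpha\bigl(w(f_\alpha)-\eps|\alpha|\bigr).
\]
The maximum exists because $w$ takes finitely many values on a finite dimensional space. Taking initial forms in the domain $(\gr_wA)[[t_1,\dots,t_s]]$ shows that $\tilde w$ is a degree function. From the definition,
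\begin{equation}\label{basic.eq}
\tilde w(\partial/\partial t_j)\le\eps,\qquad
\tilde w\Bigl(\sum\eta_\alpha t^\alpha\Bigr)\le\sup_\alpha\bigl(w(\eta_\alpha)-\eps|\alpha|\bigr)
\end{equation}
for $\sum\eta_\alpha t^\alpha\in\VF(X)\otimes R$.

A \emph{word} is a sequence $a=(i_1,\dots,i_p)$ of indices in $\{1,\dots,m\}$. Its length is $|a|=p$, and concatenation is written as a product. Since the $\xi_i$ are locally finite,
\[
\gamma_a:=\exp(t_1\xi_{i_1})\cdots\exp(t_p\xi_{i_p})
\]
is an $R$-algebra automorphism of $A\otimes R$. We obtain a degree function on $A$,
\[
w_a(f):=\tilde w(\gamma_af)=\max_\alpha\bigl(w(\xi_{i_1}^{\alpha_1}\cdots\xi_{i_p}^{\alpha_p}f)-\eps|\alpha|\bigr).
\]
It satisfies $w\le w_a$ and $w_a,w_b\le w_{ab}$, as well as
\begin{equation}\label{step.eq}
w_{ai}(f)=\max_{j\ge0}\bigl(w_a(\xi_i^jf)-j\eps\bigr).
\end{equation}
We also need the $R$-linear derivations
\begin{equation}\label{conj.eq}
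\xi_{a,i}:=\gamma_a\xi_i\gamma_a^{-1}
=\sum_\alpha\frac{t^\alpha}{\alpha!}(\ad\xi_{i_1})^{\alpha_1}\cdots(\ad\xi_{i_p})^{\alpha_p}\xi_i.
\end{equation}
They belong to $\VF(X)\otimes R$, because $A$ is finitely generated.

\subsection{Stable degree functions}
\begin{defn}
A degree function $w$ is \emph{$\eps$-stable} if $w(\xi_i)\le\eps$ for all $i$.
\end{defn}

The first lemma produces stable degree functions. The second shows that short words suffice.

\begin{lem}\label{lattice.lem}
Let $\tau>0$, and assume that $\eps$ and the finite values of $w$ lie in $\tau\ZZ$. Let $r\ge0$ be an integer such that
\[
\tilde w(\xi_{a,i})\le\eps+r\tau\quad\text{for all $i$ and all words $a$ with }|a|\le nr.
\]
Then $w_a$ is $\eps$-stable for some word $a$.
\end{lem}
\begin{proof}
Take $s=nr$. Let $K$ be the fraction field of $A\otimes R$ and let $O\subseteq K$ be the valuation ring of $\tilde w$. The $n$-dimensional $K$-vector space $\V:=K\otimes_A\VF(X)$ acts on $K$ by derivations. Put $\V_c:=\{\theta\in\V\mid\tilde w(\theta)\le c\}$.

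The $O$-module $\V_c/\V_{c-\tau}$ is killed by the maximal ideal. Any $n+1$ elements of $\V_c$ satisfy a linear relation with coefficients in $O$, one of which is a unit. So $\V_c/\V_{c-\tau}$ has length at most $n$, and $\V_{\eps+r\tau}/\V_\eps$ has length at most $nr$.

For a word $a$ let $\Lambda_a$ be the $O$-module generated by $\V_\eps$ and all $\xi_{b,i}$ such that $bi$ is an initial segment of $a$. Suppose $|a|\le nr$. If such a segment $bi$ has length $j$, then
\[
\xi_{b,i}(\gamma_af)=\frac{\partial}{\partial t_j}(\gamma_af)\qquad(f\in A).
\]
By \eqref{basic.eq} it follows that
\[
\tilde w\bigl(\theta(\gamma_af)\bigr)\le w_a(f)+\eps\qquad\text{for all }\theta\in\Lambda_a,\ f\in A.
\]
Since $\gamma_a(\xi_if)=\xi_{a,i}(\gamma_af)$, the function $w_a$ is $\eps$-stable as soon as $\xi_{a,i}\in\Lambda_a$ for all $i$.

If this never happens, we start from the empty word and successively append letters $i$ with $\Lambda_a\subsetneq\Lambda_{ai}$. This gives $nr+1$ strict inclusions between $\V_\eps$ and $\V_{\eps+r\tau}$, a contradiction.
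\end{proof}

\begin{lem}\label{steps.lem}
Assume that $\eps$ and the finite values of a degree function $v$ lie in $\tau\ZZ$. If there is an $\eps$-stable degree function $u\ge v$, then $v_a$ is $\eps$-stable for some word $a$ with $|a|\le n$.
\end{lem}
\begin{proof}
All $v_a$ are bounded by $u$. Put $w:=\sup_av_a$. The values are discrete and $v_a,v_b\le v_{ab}$, so on any finite subset of $A$ the supremum is attained by one word. Hence $w$ is a degree function. It is $\eps$-stable by \eqref{step.eq}, so $\xi_i$ induces a derivation $\bar\xi_i$ of degree $\eps$ on $\gr_wA$.

As $v_a\le w$, there is a natural homomorphism $\gr_wA\to\gr_{v_a}A$. Its kernel $\pp_a$ is a homogeneous prime ideal, which is zero exactly when $v_a=w$. Formula \eqref{step.eq} gives
\[
\pp_{ai}=\{\varphi\mid\bar\xi_i^{\,j}\varphi\in\pp_a\text{ for all }j\ge0\}\subseteq\pp_a.
\]
If $\pp_{ai}=\pp_a$ for all $i$, then $\pp_{ab}=\pp_a$ for all words $b$. Since $\sup_bv_{ab}=w$, this forces $\pp_a=0$. So, as long as $\pp_a\ne0$, we can append a letter which makes this ideal strictly smaller. As $\dim\gr_wA\le n$, we reach the zero ideal after at most $n$ letters.
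\end{proof}

With $\eps=0$, Lemma~\ref{lattice.lem} already gives a criterion with explicit constants in terms of the adjoint action.

\begin{cor}
Let $G\subseteq\Aut(\An)$ be generated by connected algebraic subgroups $G_i$. Assume that, for one integer $r\ge0$, we have $\deg\Ad(g)\xi\le r+1$ for all $\xi\in\bigcup_i\Lie G_i$ and all products $g$ of $nr$ generators. Then $G$ is algebraic.
\end{cor}
\begin{proof}
The space $\sum_i\Lie G_i$ is finite dimensional. Choose a basis $\xi_1,\dots,\xi_m$ of it inside $\bigcup_i\Lie G_i$. For $|a|\le nr$, the coefficients of \eqref{conj.eq} lie in the span of the vector fields in the hypothesis. So Lemma~\ref{lattice.lem} applies to the usual degree, with $\eps=0$ and $\tau=1$. It yields a $0$-stable degree function which dominates the usual degree. Its sublevel sets are finite dimensional and stable under the $\Lie G_i$, hence under the $G_i$. Apply Lemma~\ref{bounded.lem}.
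\end{proof}

\subsection{Lowering the parameter}
Fix a degree function at infinity $v$. There is a positive integer $C$ such that, for all words with $|a|\le n$ and \emph{all} parameters $\eps\ge0$,
\begin{equation}\label{uniform.eq}
v_a(x_l)\le C,\qquad v_a(\eta)\le C(1+\deg\eta)\quad(\eta\in\VF(X)).
\end{equation}
Indeed, let $e\ge1$ bound the degrees of the coefficients of the finitely many series $\gamma_a^{\pm1}x_l$. Then the coefficients of $\gamma_a\eta\gamma_a^{-1}$ have degree at most $e(e+\deg\eta)$. Since $v_a(\eta)\le\tilde v(\gamma_a\eta\gamma_a^{-1})$, both inequalities follow from \eqref{basic.eq} and Lemma~\ref{bezout.lem}.

The next result uses the value of $\ell$ at a single integer.

\begin{prop}\label{descent.prop}
Let $r\ge1$ and put
\[
\eps_r:=\frac{C(1+\ell(r))+1}{r}.
\]
Then there is an $\eps_r$-stable degree function $u\ge v$.
\end{prop}
\begin{proof}
Call $\eps$ \emph{admissible} if some $\eps$-stable degree function dominates $v$. All large $\eps$ are admissible, since $v(\xi_i)<\infty$.

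The coefficients of the series $\xi_{b,i}$ with $|b|\le nr$ span a finite dimensional space $M\subseteq\VF(X)$, which does not depend on $\eps$. Put $C':=C(1+\max_{\eta\in M}\deg\eta)$. Choose a positive multiple $q$ of $r$ with $q\eps_r\ge C'$, and let $\tau:=1/q$. Then $\eps_r\in\tau\ZZ$. By descending induction it suffices to prove:
\begin{center}
\emph{if $\eps\in\tau\ZZ$, $\eps\ge\eps_r$ and $\eps+\tau$ is admissible, then so is $\eps$.}
\end{center}

Lemma~\ref{steps.lem}, with parameter $\eps+\tau$, gives an $(\eps+\tau)$-stable function $w=v_a\ge v$ with $|a|\le n$. It has values in $\tau\ZZ$ and satisfies \eqref{uniform.eq}. We claim that every bracket $\eta\in M$ of length $j$ satisfies
\begin{equation}\label{claim.eq}
w(\eta)\le j\eps+r\tau.
\end{equation}
\begin{itemize}
\item If $j\le r$, stability gives $w(\eta)\le j(\eps+\tau)\le j\eps+r\tau$.
\item Let $r<j\le q$. Then $\eta$ arises from a bracket $\eta'$ of length $r$ by applying $j-r$ operators $\ad\xi_i$. By \eqref{uniform.eq} we have $w(\eta')\le r\eps_r-1$. Hence
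\[
w(\eta)\le r\eps_r-1+(j-r)(\eps+\tau)\le j\eps+j\tau-1\le j\eps.
\]
\item If $j>q$, then $w(\eta)\le C'\le q\eps_r\le j\eps$, again by \eqref{uniform.eq}.
\end{itemize}

For $|b|\le nr$, the coefficient of $t^\alpha$ in $\xi_{b,i}$ is a multiple of a bracket of length $|\alpha|+1$ lying in $M$. Now form $\tilde w$ with parameter $\eps$. Then \eqref{basic.eq} and \eqref{claim.eq} give $\tilde w(\xi_{b,i})\le\eps+r\tau$. By Lemma~\ref{lattice.lem} some $w_b\ge w\ge v$ is $\eps$-stable.
\end{proof}

\begin{thm}\label{lie.thm}
Let $\xi_1,\dots,\xi_m$ be locally finite vector fields on an affine variety. If $\liminf\ell(r)/r=0$, then the $x_l$ lie in a finite dimensional space stable under all $\xi_i$. In particular, the $\xi_i$ generate a finite dimensional and locally finite Lie algebra.
\end{thm}
\begin{proof}
Let $v$ be a degree function at infinity and let $r\ge1$. By Proposition~\ref{descent.prop} and Lemma~\ref{steps.lem}, some $v_a$ with $|a|\le n$ and parameter $\eps_r$ is $\eps_r$-stable. By \eqref{uniform.eq}, for all indices $i_1,\dots,i_j$,
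\[
v(\xi_{i_1}\cdots\xi_{i_j}x_l)\le v_a(\xi_{i_1}\cdots\xi_{i_j}x_l)\le C+j\eps_r.
\]
The left side and $C$ do not depend on $r$, and $\inf_r\eps_r=0$. So the left side is at most $C$. As this holds for each $v$ at infinity, the functions $\xi_{i_1}\cdots\xi_{i_j}x_l$ span a finite dimensional space. The last assertion follows because this space generates $A$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $G$ is algebraic, then $L(G)\subseteq\Lie G$ and $\ell$ is bounded. Assume that $G$ is not algebraic. There is nothing to prove if $\ell(1)=\infty$. Otherwise choose a basis $\xi_1,\dots,\xi_m$ of $L_1$ inside $\bigcup_i\Lie G_i$. These vector fields are locally finite.

A subspace of $A$ stable under $\Lie G_i$ is stable under $G_i$. So Theorem~\ref{lie.thm} and Lemma~\ref{bounded.lem} give $\liminf\ell(r)/r>0$. Moreover $\ell(r)\ge\ell(1)\ge2$, since otherwise the span of $1,x_1,\dots,x_N$ would be stable. Thus $\inf_r\ell(r)/r>0$.
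\end{proof}

\section{Growth of groups}

In this section the characteristic is arbitrary.

\subsection{The logarithmic Jacobian}
Let $K$ be the function field of an irreducible variety, and let $F_K$ be the fraction field of $K\otimes F$. A degree function $w$ on $F$ extends to a degree function $w_K$ on $F_K$, with
\[
w_K\Bigl(\sum c_j\otimes f_j\Bigr)=\max_jw(f_j)
\]
whenever the $c_j\in K$ are linearly independent over $\kk$. Multiplicativity holds because $K\otimes\gr_wF$ is a domain. For a $K$-automorphism $\gamma$ of $F_K$, let $w^\gamma$ be the restriction of $w_K\circ\gamma$ to $F$. If $w$ is divisorial, then $w^\gamma$ is trivial or divisorial, by Section~\ref{div.subsec}.

\begin{defn}
We say that $\gamma$ \emph{spreads} $w$ if $w_K\circ\gamma\ne(w^\gamma)_K$.
\end{defn}

Automorphisms $\gamma,\gamma'$ over fields $K,K'$ will always be composed with independent parameters, that is, over the fraction field $KK'$ of $K\otimes K'$. Expanding in a $\kk$-basis of $K'$, we see that
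\begin{equation}\label{indep.eq}
w_{KK'}(\gamma\varphi)=(w^\gamma)_{K'}(\varphi)\qquad(\varphi\in F_{K'}).
\end{equation}
In particular $w^{\gamma\gamma'}=(w^\gamma)^{\gamma'}$.

For each divisorial $w$ choose a uniformizer $z_1$, and units $z_2,\dots,z_n$ whose residues form a separating transcendence basis of the residue field $\kappa(w)$. Put
\[
\omega_w:=\frac{\dd z_1}{z_1}\wedge\dots\wedge\frac{\dd z_n}{z_n}.
\]
Differentials on $F_K$ are taken relative to $K$. The $\dd z_j$ form a basis of the module of differentials of the valuation ring of $w_K$. Writing an element as a unit times a power of $z_1$, we get, for nonzero $\varphi_1,\dots,\varphi_n\in F_K$,
\begin{equation}\label{log.eq}
\frac{\dd\varphi_1}{\varphi_1}\wedge\dots\wedge\frac{\dd\varphi_n}{\varphi_n}=J\,\omega_w\quad\text{with }w_K(J)\le0.
\end{equation}

\begin{lem}\label{jac.lem}
Let $w$ and $w':=w^\gamma$ be divisorial, and write $\gamma(\omega_{w'})=J\omega_w$. Then $w_K(J)\le0$. If $\gamma$ spreads $w$, then $w_K(J)\le-1$.
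\end{lem}
\begin{proof}
Let $z'_1,\dots,z'_n$ be the elements chosen for $w'$, and put $\varphi_j:=\gamma(z'_j)$. The first claim is \eqref{log.eq}. Assume that $w_K(J)=0$. We have to show that $u:=w_K\circ\gamma$ equals $w'_K$.

For $j\ge2$ the element $\varphi_j$ is a unit, so the coefficient of $\dd z_1/z_1$ in $\dd\varphi_j/\varphi_j$ lies in the maximal ideal. As $J$ is a unit, so is $\det(\partial\varphi_j/\partial z_l)_{j,l\ge2}$. Hence the residues of $\varphi_2,\dots,\varphi_n$ form a separating transcendence basis of $\kappa(w_K)$ over $K$.

It follows that the natural homomorphism
\[
K\otimes\kappa(w')\to\kappa(u)
\]
is injective on the polynomial ring $K[\bar z'_2,\dots,\bar z'_n]$. Its source is a domain which is algebraic over this ring, so the homomorphism is injective.

Now take a nonzero element $\sum c_j\otimes f_j$ with linearly independent $c_j$. Divide it by an $f_j$ for which $w'(f_j)$ is maximal. The quotient has nonzero reduction in $K\otimes\kappa(w')$, hence in $\kappa(u)$. Therefore $u(\sum c_j\otimes f_j)=\max_jw'(f_j)$, as required.
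\end{proof}

\begin{prop}\label{chain.prop}
Let $\gamma_1,\dots,\gamma_s$ be automorphisms over fields $K_1,\dots,K_s$, and let $\gamma=\gamma_1\cdots\gamma_s$ be their product over $K=K_1\cdots K_s$. Put $v_0:=v$ and $v_j:=v_{j-1}^{\gamma_j}$. Assume that all $v_j$ are divisorial, and that $\gamma_j$ spreads $v_{j-1}$ for at least $r$ indices $j$.
\begin{enumerate}
\item For all nonzero $f_1,\dots,f_n\in F$,
\[
v_K\Bigl(\frac{\gamma(\dd f_1\wedge\dots\wedge\dd f_n)}{\omega_v}\Bigr)\le\sum_lv_s(f_l)-r.
\]
\item Suppose $\gamma(x_l)=P_l/P_0$, where the $P_l\in K\otimes A$ have degree at most $D$, and $D\ge1$. Then $r\le c_1D$, where $c_1$ depends only on $X\subseteq\mathbb A^N$ and $v$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Write $\gamma_j(\omega_{v_j})=J_j\,\omega_{v_{j-1}}$. Then $\gamma(\omega_{v_s})=J\omega_v$ with
\[
J=\prod_j\gamma_1\cdots\gamma_{j-1}(J_j).
\]
By \eqref{indep.eq} and Lemma~\ref{jac.lem} we have $v_K(J)\le-r$. By \eqref{log.eq}, $\dd f_1\wedge\dots\wedge\dd f_n=h\,\omega_{v_s}$ with $h\in F$ and $v_s(h)\le\sum_lv_s(f_l)$. Since $v_K(\gamma h)=v_s(h)$, the claim follows.

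(2) We may assume $\omega:=\dd x_1\wedge\dots\wedge\dd x_n\ne0$. Fix a nonzero $p\in A$ such that each $p\,\dd x_l$ is an $A$-linear combination of $\dd x_1,\dots,\dd x_n$. Then
\[
\gamma(\omega)=\frac{P}{p^nP_0^{2n}}\,\omega
\]
with $0\ne P\in K\otimes A$ and $\deg P=O(D)$. Lemma~\ref{bezout.lem}(1) extends to $K\otimes A$ with the same constant. Take $f_l=x_l$ in (1). The left side and the numbers $v_s(x_l)=v_K(P_l/P_0)$ are all $O(D)$ in absolute value, so $r=O(D)$.
\end{proof}

\subsection{Affine varieties}
A family $Y$ in $\Aut(X)$ defines an automorphism $\gamma_Y$ of $K\otimes A$, where $K=\kk(Y)$. Write $w^Y:=w^{\gamma_Y}$. If $\gamma_Yf=\sum c_j\otimes f_j$ with linearly independent $c_j$, then the $f_j$ and the functions $g^*f$, $g\in Y$, span the same space. Thus
\[
w^Y(f)=\max_{g\in Y}w(g^*f)\ge w(f)\qquad(f\in A).
\]

\begin{lem}\label{spread.lem}
If $w^Y\ne w$, then $\gamma_Y$ spreads $w$.
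\end{lem}
\begin{proof}
Suppose $w_K\circ\gamma_Y=(w^Y)_K$. Then $w=(w^Y)^{Y^{-1}}\ge w^Y\ge w$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $v_0=v$ be a degree function at infinity. As long as possible, choose an index $i$ with $v_{j-1}^{Y_i}\ne v_{j-1}$, and put $v_j:=v_{j-1}^{Y_i}$. Since $v_j\ge v$, each $v_j$ is nontrivial, hence divisorial.

If the process stops at $v_j$, then
\[
v(g^*x_l)\le v_j(g^*x_l)\le v_j(x_l)
\]
for every product $g$ of generators. If it stops for every $v$ at infinity, the functions $g^*x_l$ span a finite dimensional space, and $G$ is algebraic by Lemma~\ref{bounded.lem}.

So if $G$ is not algebraic, the process is infinite for some $v$. By Lemma~\ref{spread.lem} each step spreads. If $d(r)<\infty$, Proposition~\ref{chain.prop}(2), applied to the first $r$ steps with $P_0=1$, gives $r\le c_1d(r)$.
\end{proof}

\subsection{Affine space}
\begin{proof}[Proof of Theorem C]
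(1) Let $W$ be the span of the $G$-translates of $1,x_1,\dots,x_n$. Evaluation embeds $\An$ equivariantly as a closed subvariety of the chart $\{1\ne0\}$ of $\PP(W^*)$. Let $Z$ be its closure, and let $Z_0\subseteq Z$ be the common zero set of the linear forms $1,x_1,\dots,x_n$.

The set $Z_0$ contains no nonempty $G$-stable subset, because the translates of these forms span $W$. It lies in the boundary $Z\setminus\An$, whose components are $G$-stable as $G$ is connected. Hence $\dim Z_0\le n-2$.

Define closed subsets
\[
Z_{j+1}:=\{z\in Z\mid Y_iz\subseteq Z_j\text{ for all }i\}\subseteq Z_j.
\]
Suppose that a component $S$ of $Z_j$ lies in $Z_{j+1}$. Then $\overline{Y_iS}$ is an irreducible subset of $Z_j$ containing $S$, so it equals $S$. Thus $S$ is $G$-stable, which is impossible. The dimension therefore drops at each step, and $Z_{n-1}=\emptyset$.

Let $D$ be the maximal degree of an element of $W$, and write $f_D$ for the homogeneous part of degree $D$ of $f$. For general $y\in\An$ the functional $f\mapsto f_D(y)$ defines a point $z\in Z$, the limit of $\lambda y$ as $\lambda\to\infty$. Since $Z_{n-1}=\emptyset$, some product $g$ of $n-1$ generators has $gz\notin Z_0$. This means that some $g^*x_l$ has degree $D$. So $D=d(n-1)$.

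(2) We may assume $d(1)<\infty$. The only degree function at infinity $v$ is the usual degree. For $\omega=\dd x_1\wedge\dots\wedge\dd x_n$ we can take $\omega_v=\pm\omega/(x_1\cdots x_n)$. Take the first $r$ steps of the infinite process in the proof of Theorem~B. Then $v_r(x_l)\le d(r)$, and $\gamma(\omega)\in K^*\omega$.

Apply Proposition~\ref{chain.prop}(1) to $x_1,\dots,x_n$, with $x_l$ replaced by a nonzero polynomial $f$. This gives
\begin{equation}\label{partial.eq}
v_r(\partial f/\partial x_l)\le v_r(f)-\lambda,\qquad\text{where }\lambda:=n+r-(n-1)d(r).
\end{equation}
For $f=x_l$ we obtain $\lambda\le d(r)$, that is, $d(r)\ge1+r/n$.

(3) If the stated bound fails for some $r$, then $(n-1)(d(r)-1)\le r-1$, so $\lambda\ge2$ in \eqref{partial.eq}. In characteristic zero a nonzero polynomial $f$ has a partial derivative of order $\deg f$ which is a nonzero constant. Hence $v_r(f)\ge2\deg f$. In other words, for every $f$ there is a product $g$ of $r$ generators with $\deg g^*f\ge2\deg f$. Iterating, we get $d(jr)\ge2^j$ for all $j$.
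\end{proof}

\subsection{The Cremona group}
The poles of birational maps can move in a family. We control their contribution by a linear recurrence.

\begin{proof}[Proof of Theorem D]
(a) Put $F=\kk(\PP^n)$. Let $\gamma_1,\gamma_2$ be independent copies of the automorphism of $F_{\kk(Y)}$ defined by $Y$, and let $\gamma:=\gamma_1^{-1}\gamma_2$, over $K=\kk(Y\times Y)$. Let $e(r)$ be the degree of the product of $r$ independent copies of $\gamma$.

The degree is lower semicontinuous in families \cite[Section~2]{BF}, so $e(r)$ is the maximal degree on $(YY^{-1})^r$. Hence $e$ is nondecreasing and $d(r)\le e(r)\le d(2r)$. It suffices to prove the theorem for $e$.

(b) If $\gamma_1^{-1}$ does not spread $w$, then $w_K\circ\gamma_1^{-1}=w'_K$ for some $w'$, and so $w^\gamma=(w')^{\gamma_2}=w$.

Suppose that some divisorial $w$ has an infinite orbit under $w\mapsto w^\gamma$. Then no member of the orbit is fixed, so each is nontrivial and is spread by $\gamma_1^{-1}$. The intermediate degree functions are nontrivial too. Proposition~\ref{chain.prop}(2), with $X=\An$ and $s=2r$, gives $r\le c_1e(r)$. We may therefore assume that all these orbits are finite.

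(c) Represent the product of $r$ copies of $\gamma$ by a tuple $Q^{(r)}$ of coprime forms of degree $e(r)$ in $X_0,\dots,X_n$. For a trivial or divisorial $w$ and a form $Q$, put
\[
\ord_wQ:=-w(Q/X_j^{\deg Q}),
\]
where $j$ is chosen so that $w(X_l/X_j)\le0$ for all $l$. Here $w$ is extended to the field of coefficients of $Q$. Let $\mu_r(w):=\min_l\ord_wQ^{(r)}_l$.

Let $P$ be the tuple of coprime forms representing one more independent copy of $\gamma$. Let $h_1,\dots,h_p$ be the irreducible equations over $K$ of the hypersurfaces contracted by $P$. They remain irreducible when independent parameters are adjoined, since $\kk$ is algebraically closed. The degree functions $w_\nu(f):=-\ord_{h_\nu}(\gamma f)$ on $F$ are trivial or divisorial. For a form $Q$ over $\kk$ the definitions give
\[
\ord_{h_\nu}Q(P)=\ord_{w_\nu}Q,\qquad
\ord_wQ(P)=\ord_{w^\gamma}Q+\mu_1(w)\deg Q.
\]
As in \eqref{indep.eq}, these formulas remain true when the coefficients of $Q$ involve independent parameters.

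An irreducible common factor of the forms $Q^{(r)}_l(P)$ defines a hypersurface which $P$ maps into the base locus of $Q^{(r)}$. This locus has codimension at least two, so the factor is one of the $h_\nu$. Hence, up to a scalar,
\[
Q^{(r+1)}=Q^{(r)}(P)\Big/\prod_\nu h_\nu^{\mu_r(w_\nu)}.
\]
It follows that
\begin{align*}
e(r+1)&=e(1)\,e(r)-\sum_\nu(\deg h_\nu)\,\mu_r(w_\nu),\\
\mu_{r+1}(w)&=\mu_r(w^\gamma)+\mu_1(w)\,e(r)-\sum_\nu(\ord_wh_\nu)\,\mu_r(w_\nu).
\end{align*}

(d) Let $w$ run through the union of the orbits of the $w_\nu$, which is finite by (b). We obtain a finite linear system with coefficients independent of $r$. So the nonnegative integers $e(r+1)-e(r)$ satisfy a monic linear recurrence, of order $s$ say. If $s$ consecutive ones vanish, then all later ones vanish, and $e$ is bounded. Otherwise $e(r+s)\ge e(r)+1$ for all $r$.
\end{proof}

\section{Examples}\label{examples.sec}

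In each example the $G_i$ are additive groups with parameter $t$. Coordinates which are not mentioned are fixed.

\subsection{Sharpness of the bounds}
\begin{exa}
Let $D\ge2$, and let $G_i$ act on $\An$ by $x_{i+1}\mapsto x_{i+1}+tx_i^D$ for $1\le i<n$. These groups preserve the grading in which $x_i$ has weight $D^{i-1}$, so $G$ is algebraic. Successive substitutions in $x_n$ give $d(r)=D^r$ for $r\le n-1$. Thus neither the length $n-1$ nor the bound $d(1)^{n-1}$ in Theorem~C(1) can be lowered.
\end{exa}

\begin{exa}
Let $m:=n-1\ge2$, and use coordinates $z,y_1,\dots,y_m$ on $\An$. Define $y_{j+m}:=zy_j$ for all $j\ge1$. Let $G_i$ act by $y_i\mapsto y_i+ty_{i+1}$ for $1\le i\le m$. Then $G_i$ sends $y_j$ to $y_j+ty_{j+1}$ if $j\equiv i\pmod m$, and fixes the other $y_j$. Each generator raises the largest occurring index by at most one, and a suitable generator does raise it. Hence
\[
d(r)=\deg y_{m+r}=1+\Bigl\lceil\frac r{n-1}\Bigr\rceil\quad\text{for all }r.
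\]
So the bound in Theorem~C(3) is attained, and the linear order in Theorem~B is optimal. The family $Y=G_1\cdots G_m$ shows the same for Theorem~D.
\end{exa}

\begin{exa}\label{cyclic.exa}
Let $n\ge2$. Let $G_i$ act on $\An$ by $x_i\mapsto x_i+tx_{i+1}$ for $i<n$, and let $G_n$ act by $x_n\mapsto x_n+tx_1^2$. The first quadratic term to appear in a sequence of substitutions is $x_1^2$. It takes $n-1$ more substitutions for $x_n$ to occur in a quadratic term. Thus $d(n)=2$ and $d(n+1)=4$, and $G$ is not algebraic by Theorem~C(1). Equality holds in Theorem~C(2) for $r=n$, so the exponential alternative in Theorem~C(3) cannot be omitted.

Give $x_i$ the weight $1+(i-1)/n$. Then the infinitesimal generator of each $G_i$ is homogeneous of weight $1/n$. All variables have weight at least $1$, so $\ell(r)\le2+r/n$.
\end{exa}

\subsection{Positive characteristic}
\begin{exa}\label{charp.exa}
Let $\Char\kk=p>0$. Let $G_1$ and $G_2$ act on $\mathbb A^2$ by $x\mapsto x+ty^p$ and $y\mapsto y+tx^p$. The vector fields $y^p\partial_x$ and $x^p\partial_y$ commute, so $L(G)$ has dimension $2$. But alternating products give $d(r)=p^r$. Hence Theorem~A, like the theorem of \name{Kraft} and \name{Zaidenberg}, needs characteristic zero.
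\end{exa}

\end{document}
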